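\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\tria}{tria}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\newcommand{\id}{\mathrm{id}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\bB}{\mathbf B}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}

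\begin{document}

\title[Chinese Remainder Theorem without duality]{A Chinese Remainder Theorem for \\ Monoidal Triangulated Categories \\ without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove a Chinese Remainder Theorem for every essentially small monoidal triangulated category (M$\Delta$C). The theorem of Nakano, Vashaw and Yakimov assumes that all objects are rigid, and without duals its comparison functor need not be an equivalence. We show that this functor is nevertheless always invertible up to a finite filtration. It therefore induces an isomorphism of Grothendieck rings and, for enhanced categories, of all additive invariants. We also determine exactly when it is an equivalence. The main tool is a filtration theorem for a single dualizable object of an arbitrary M$\Delta$C.

As an application we obtain a filtered form of Carlson's connectedness theorem for nonrigid categories. In the rigid case we show that Carlson's theorem holds whenever the Balmer spectrum is quasicompact, and that it is false in general. The counterexample is built from a Dehn twist of the torus.
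\end{abstract}

\maketitle

\section{Introduction}

\subsection{Monoidal triangulated categories and duality}
Balmer's tensor triangular geometry \cite{Bal05} treats a symmetric monoidal triangulated category as a commutative ring, with thick ideals in the role of ideals. Buan, Krause and Solberg \cite{BKS} and Nakano, Vashaw and Yakimov \cite{NVY1} extended this point of view to monoidal triangulated categories (M$\Delta$Cs) with no symmetry.

Ideals, spectra and supports are defined without reference to duals, but the main decomposition theorems of the subject depend on them. Rigidity is assumed in Balmer's version \cite{Bal07} of Carlson's theorem \cite{Carlson}, in the gluing over open covers of Balmer and Favi \cite{BF}, and in the Zariski descent theorem of Aoki, Barthel, Chedalavada, Schlank and Stevenson \cite{ABCSS}. Many natural M$\Delta$Cs are not rigid. Examples come from representations of quivers, of monoids, and of bialgebras with no antipode. Our aim is to find the form that the Chinese Remainder Theorem takes for all of them.

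\subsection{Results in the paper}
All M$\Delta$Cs, apart from the compactly generated ones, are assumed to be essentially small. We call an object \emph{dualizable} if it has a left dual or a right dual.

Let $\bI_1,\ldots,\bI_n$ be pairwise coprime thick ideals of an M$\Delta$C, $\bK$. Writing $(-)^\natural$ for idempotent completion, consider the comparison functor
\[
F\colon \big(\bK/(\bI_1\cap\ldots\cap\bI_n)\big)^\natural\longrightarrow(\bK/\bI_1)^\natural\oplus\ldots\oplus(\bK/\bI_n)^\natural .
\]
Nakano, Vashaw and Yakimov \cite[Theorem A]{NVY} proved that $F$ is an equivalence when $\bK$ is \emph{small}, meaning that it is the compact part of a compactly generated M$\Delta$C whose compact objects have both duals. For rigid $\bK$ the same conclusion can be deduced from Krause's Mayer--Vietoris theory, together with an argument of Vashaw \cite[Lemma 3.3 and Proposition 4.2]{Krause}.

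Without duals $F$ may be neither full nor faithful. This already happens for the categories of quiver representations studied by Liu and Sierra \cite{LS}. Our main result says that the failure is always accounted for by a finite filtration. By the \emph{$j$-th block} we mean the ideal of objects killed by all components of $F$ other than the $j$-th.
\medskip

\noindent{\bf Theorem A.} {\em Let $\bK$ be any M$\Delta$C and let $\bI_1,\ldots,\bI_n$ be pairwise coprime thick ideals of $\bK$.
\begin{enumerate}
\item[(a)] The unit object of the source of $F$ has a finite filtration in which every factor lies in one of the blocks. If $U$ is the direct sum of the factors, then there is an exact functor $G$ in the direction opposite to $F$ such that
\[
GF\cong U\otimes-\quad\mbox{and}\quad FG\cong F(U)\otimes-.
\]
The morphisms killed by $F$ form a nilpotent ideal.
\item[(b)] The functor $F$ induces an isomorphism of Grothendieck rings
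\[
K_0\big((\bK/(\bI_1\cap\ldots\cap\bI_n))^\natural\big)\cong\bigoplus_{j=1}^nK_0\big((\bK/\bI_j)^\natural\big).
\]
If $\bK$ is the homotopy category of a monoidal stable $\infty$-category, the same holds for algebraic $K$-theory in all degrees, and for every additive invariant.
\item[(c)] The functor $F$ is an equivalence if and only if the filtration in (a) can be chosen split, and if and only if $F$ is surjective on the endomorphisms of the unit. This is the case when all but at most one of the $\bI_j$ are generated, as thick subcategories, by dualizable objects.
\end{enumerate}}
\medskip

Part (c) recovers \cite[Theorem A]{NVY}; see Corollary \ref{big} for the compactly generated categories. The substance of the theorem is in part (a). Coprimality says only that the unit is a \emph{direct summand} of an object with such a filtration, and there is an obstruction in $K_0$ to dropping these words \cite[Theorem 2.1]{Thomason}. For general thick subcategories the obstruction can be nonzero. For instance, $\mathcal O$ and $\mathcal O(2)$ generate thick subcategories of $D^b(\mathbb P^1)$ which meet in zero and together generate everything. Yet $\mathcal O(1)$ is not filtered by their objects, because its degree is odd.

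Our second theorem shows that for ideals the obstruction vanishes on every dualizable object, and hence on the unit.
\medskip

\noindent{\bf Theorem B.} {\em Let $\bI$ and $\bJ$ be thick ideals of an idempotent complete M$\Delta$C such that $\bI\otimes\bJ=\bJ\otimes\bI=0$. Then every dualizable object of $\langle\bI,\bJ\rangle$ has a finite filtration in which every factor lies in $\bI$ or in $\bJ$.}
\medskip

No other object is required to have a dual, and the proof uses no enhancement. Theorem B is a nonrigid counterpart of \cite[Lemma 7.1.1]{NVY}.

We next turn to Carlson's theorem. By \cite[Theorem C]{NVY}, the support $V(X)$ of an indecomposable object of a small M$\Delta$C is connected, provided that the category has a single thick generator or a Noetherian spectrum. Theorem B leads to the following extension.
\medskip

\noindent{\bf Theorem C.} {\em Let $X$ be a dualizable object of an idempotent complete M$\Delta$C, $\bK$. Suppose that $V(X)=Z_1\sqcup Z_2$, where each $Z_i$ is a union of supports of objects. (This condition is automatic if the $Z_i$ are closed and $V(X)$ is quasicompact.)
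\begin{enumerate}
\item[(a)] If $\bK$ is braided or has zero prime radical, then $X$ has a finite filtration in which every factor is supported in $Z_1$ or in $Z_2$.
\item[(b)] If all objects of $\bK$ are dualizable, then $X\cong X_1\oplus X_2$ with $V(X_i)=Z_i$.
\end{enumerate}}
\medskip

Part (b) follows the familiar orthogonality argument of \cite{Bal07,Krause,NVY}. It replaces both finiteness conditions of \cite{NVY} by quasicompactness, which each of them implies. The unions of supports are the open sets of a dual topology on $\Spc\bK$, studied by De Deyn and Miller \cite{DM}, and in that topology no finiteness condition is needed. For the Zariski topology some condition is unavoidable.
\medskip

\noindent{\bf Theorem D.} {\em There is a small M$\Delta$C, $\bK$, whose unit is indecomposable and whose spectrum $\Spc\bK=V(\unit)$ is disconnected. Both Theorem B(b) and Theorem C of \cite{NVY} become false if their finiteness hypotheses are omitted.}
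\medskip

The example is a crossed product category. The idea of using such categories to produce badly behaved spectra is due to Huang and Vashaw \cite{HV}.

\subsection{Organization of the paper}
Section 2 fixes notation and records the known results that we use. Theorem B is proved in Section 3, and Theorem A is deduced from it in Section 4. Section 5 contains the proofs of Theorems C and D. The examples in Section 6 show that the filtrations can be forced to be arbitrarily long, and that Theorems B and C(a) fail for objects that are not dualizable.

\section{Background on monoidal triangulated categories}
In this section we collect definitions and standard facts, following the conventions of \cite{NVY1,NVY}. Associativity and unit constraints are suppressed.

\subsection{Thick ideals and Verdier quotients}\label{quot}
An M$\Delta$C is a triangulated category $\bK$ with a monoidal structure $(\otimes,\unit)$ that is exact in each variable. A \emph{thick ideal} is a thick subcategory stable under tensoring with arbitrary objects on both sides. We write $\langle\bS\rangle$ for the thick ideal generated by a class $\bS$. Two thick ideals $\bI$ and $\bJ$ are \emph{coprime} if $\langle\bI,\bJ\rangle=\bK$. They \emph{annihilate each other} if $A\otimes B\cong0\cong B\otimes A$ for all $A\in\bI$ and $B\in\bJ$. The latter holds whenever $\bI\cap\bJ=0$.

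The Verdier quotient $\bK/\bI$ is an M$\Delta$C. A morphism of $\bK$ vanishes in $\bK/\bI$ exactly when it factors through an object of $\bI$. It becomes invertible exactly when its cone lies in $\bI$, in which case we call it an \emph{$\bI$-equivalence}. Composites and tensor products of $\bI$-equivalences are $\bI$-equivalences.

The idempotent completion $\bK^\natural$ is triangulated \cite[Theorem 1.5]{BS}, and is again an M$\Delta$C. If $X\in\bK^\natural$ is the image of an idempotent $e$, then $X\oplus\Sigma X\cong\cone(1-e)$ is isomorphic to an object of $\bK$.

\subsection{Filtrations}
A \emph{filtration} of length $r$ of an object $E$ is a sequence of morphisms
\[
0=E_0\to E_1\to\ldots\to E_r=E.
\]
Its \emph{factors} are the cones of these morphisms. For a class of objects $\bS$, let $\tria(\bS)$ and $\thick(\bS)$ be the strictly full triangulated subcategory and the thick subcategory generated by $\bS$. The objects of $\thick(\bS)$ are the direct summands of those of $\tria(\bS)$. If $\bS$ is stable under shifts and isomorphisms, the octahedral axiom shows that $\tria(\bS)$ consists of the objects that have a filtration with factors in $\bS$. For thick ideals one has $\langle\bI,\bJ\rangle=\thick(\bI\cup\bJ)$.

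\subsection{Dualizable objects}
A \emph{left dual} of $X$ is an object $X^*$ with morphisms $\ev\colon X^*\otimes X\to\unit$ and $\coev\colon\unit\to X\otimes X^*$ satisfying the two zigzag identities. These identities make $X$ a summand of $X\otimes X^*\otimes X$ and $X^*$ a summand of $X^*\otimes X\otimes X^*$. In particular $X^*\in\langle X\rangle$. There are natural isomorphisms \cite[Section 2.10]{EGNO}
\begin{equation}\label{adj}
\begin{aligned}
\Hom(Y\otimes X,Z)&\cong\Hom(Y,Z\otimes X^*),\\
\Hom(Y,X\otimes Z)&\cong\Hom(X^*\otimes Y,Z).
\end{aligned}
\end{equation}
A right dual is a left dual for the reversed tensor product. Reversal does not change the thick ideals or the prime ideals, so in proofs it will be enough to treat left duals.

The following orthogonality argument is well known; compare \cite{Bal07} and \cite[Proposition 4.2]{Krause}.

\begin{lemma}\label{orth}
Suppose that the thick ideals $\bI$ and $\bJ$ annihilate each other, and that $\bI$ is generated as a thick subcategory by dualizable objects. Then $\Hom(\bI,\bJ)=0=\Hom(\bJ,\bI)$.
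\end{lemma}

\begin{proof}
Let $A\in\bI$ have a left dual and let $B\in\bJ$. Since $A^*\in\bI$, we have $\Hom(A,B)\cong\Hom(\unit,B\otimes A^*)=0$ and $\Hom(B,A)\cong\Hom(A^*\otimes B,\unit)=0$. The objects $A$ for which both groups vanish for all $B\in\bJ$ form a thick subcategory.
\end{proof}

\subsection{The noncommutative Balmer spectrum}
A proper thick ideal $\bP$ is \emph{prime} if $A\otimes\bK\otimes B\subseteq\bP$ forces $A\in\bP$ or $B\in\bP$. The primes form the space $\Spc\bK$, whose closed sets are the intersections of the \emph{supports} $V(A)=\{\bP:A\notin\bP\}$. By the definition of a prime,
\begin{equation}\label{cap}
V(A)\cap V(B)=\bigcup_{C\in\bK}V(A\otimes C\otimes B).
\end{equation}
The \emph{prime radical} is the intersection of all primes. We will use two known results.
\begin{enumerate}
\item[(P1)] If a proper thick ideal is disjoint from a class of objects closed under $\otimes$, then it is contained in a prime disjoint from that class \cite[Theorem 3.2.3]{NVY1}. In particular, every proper thick ideal lies in a prime, and every object of the prime radical is $\otimes$-nilpotent.
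\item[(P2)] If all objects are dualizable, then the prime radical is zero \cite[Proposition 4.1.1]{NVY2}.
\end{enumerate}

\section{A filtration theorem for dualizable objects}
In this section we prove Theorem B, on which the positive results of the paper rest.

\subsection{Statement of the theorem}

\begin{theorem}\label{filt}
Let $\bK$ be an idempotent complete M$\Delta$C, and let $\bI$ and $\bJ$ be thick ideals of $\bK$ that annihilate each other. If $X\in\langle\bI,\bJ\rangle$ is dualizable, then $X\in\tria(\bI\cup\bJ)$.
\end{theorem}

We keep these hypotheses throughout the section and assume, as we may, that $X$ has a left dual. Write $Y\sim Y'$ if $Y$ and $Y'$ are joined by a finite zigzag of $\bI$-equivalences and $\bJ$-equivalences. This relation is compatible with tensor products, and it preserves membership in $\tria(\bI\cup\bJ)$.

The object $X$ need not split into a part in $\bI$ and a part in $\bJ$. We will construct objects $Y\sim\unit$ and $Y'\sim\unit$ such that $Y\otimes X\otimes Y'$ does. Set
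\[
\bM:=\thick\{Z\otimes X:Z\in\bK\}.
\]
This subcategory contains $X$ and is stable under tensoring on the left with any object. For $X=\unit$, which is the case needed for Theorem A, one has $\bM=\bK$.

\subsection{Auxiliary lemmas}
The first lemma is a form of the standard ghost lemma (see \cite{Christensen}). It holds in any M$\Delta$C.

\begin{lemma}\label{ghost}
Let $W$ be a direct summand of an object that has a filtration with factors $C_1,\ldots,C_r$. If $f_1,\ldots,f_r$ are composable morphisms with $f_k\otimes\id_{C_l}=0$ for all $k$ and $l$, then $(f_r\cdots f_1)\otimes\id_W=0$.
\end{lemma}

\begin{proof}
We may assume that $W=E_r$ is the filtered object, and we use induction on $r$. Write $f_1\colon Z\to Z'$. Since $f_1\otimes\id_{C_r}=0$, the morphism $f_1\otimes\id_{E_r}$ factors through $Z'\otimes E_{r-1}\to Z'\otimes E_r$. The composite of the latter with $(f_r\cdots f_2)\otimes\id_{E_r}$ factors through $(f_r\cdots f_2)\otimes\id_{E_{r-1}}$, which is zero by induction.
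\end{proof}

Call a morphism \emph{locally zero} if it vanishes in both $\bK/\bI$ and $\bK/\bJ$. Such morphisms form an ideal that is stable under shifts.

\begin{lemma}\label{nil}
Every locally zero endomorphism of an object of $\bM$ is nilpotent.
\end{lemma}

\begin{proof}
Say that an object $N$ has \emph{bound} $r\geq1$ if every composite of $r$ locally zero morphisms starting at $N$ vanishes. A bound for $N$ is also a bound for its shifts and summands. Suppose that $N'\to N\to N''\to\Sigma N'$ is a distinguished triangle, and that $N'$ and $N''$ have bounds $r'$ and $r''$. A composite of $r'$ locally zero morphisms starting at $N$ vanishes on $N'$, so it factors through $N''$. It is therefore killed by $r''$ further ones, and $N$ has bound $r'+r''$. Thus the objects having a bound form a thick subcategory, and it suffices to find a bound for each $Z\otimes X$.

A locally zero morphism $f$ factors through an object of $\bI$ and also through an object of $\bJ$. Hence $f\otimes\id_C=0$ for all $C\in\bI\cup\bJ$. Since $X^*\in\langle\bI,\bJ\rangle$, Lemma \ref{ghost} gives an $r\geq 1$ such that $g\otimes\id_{X^*}=0$ for every composite $g$ of $r$ locally zero morphisms. If $g$ starts at $Z\otimes X$, then its adjoint under \eqref{adj} is $(g\otimes\id_{X^*})(\id_Z\otimes\coev)=0$. So $g=0$.
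\end{proof}

For an integer $k$, put $\bI(k):=\bI$ if $k$ is even and $\bI(k):=\bJ$ if $k$ is odd.

\begin{lemma}\label{chain}
For some $r\geq1$ there is a sequence
\[
X_r\xrightarrow{t_r}X_{r-1}\to\ldots\to X_1\xrightarrow{t_1}X_0=X
\]
in $\bM$ whose composite is zero, and in which each $t_k$ is an $\bI(k)$-equivalence.
\end{lemma}

\begin{proof}
Choose a split monomorphism $i\colon X\otimes X^*\to E$, where $E$ has a filtration $0=E_0\to\ldots\to E_r=E$ with factors $C_1,\ldots,C_r\in\bI\cup\bJ$. We construct morphisms $W_r\to\ldots\to W_0=\unit$ such that the composite
\[
W_k\to\unit\xrightarrow{i\circ\coev}E
\]
lifts to $E_{r-k}$. Given a lift $W_{k-1}\to E_{r-k+1}$, let $W_k\to W_{k-1}$ be the fiber of its composite with $E_{r-k+1}\to C_{r-k+1}$. This is an $\bI$-equivalence or a $\bJ$-equivalence, and the next lift exists by exactness.

Since $E_0=0$, the composite $w\colon W_r\to\unit$ satisfies $\coev\circ\, w=0$. By the zigzag identity,
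\[
w\otimes\id_X=(\id_X\otimes\ev)(\coev\otimes\id_X)(w\otimes\id_X)=0.
\]
Take $X_k:=W_k\otimes X$, and insert identity morphisms to obtain the required alternation.
\end{proof}

The next lemma is the key step. Its proof replaces the sequence above, which may be long, by a sequence of length two. The price is that $X$ is tensored with an object $Y'\sim\unit$.

\begin{lemma}\label{short}\hfill
\begin{enumerate}
\item[(a)] There are objects $Y'\sim\unit$ and $A'\in\bI$, and a morphism $\pi'\colon A'\to Y'$ of $\bK$, such that $X\otimes Y'\in\bM$ and $\id_X\otimes\pi'$ is a split epimorphism in $\bK/\bJ$.
\item[(b)] There are objects $Y\sim\unit$ and $A\in\bI$, and a morphism $\iota\colon Y\to A$ of $\bK$, such that $\iota\otimes\id_X$ is a split monomorphism in $\bK/\bJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the sequence of Lemma \ref{chain} and put $x_k:=t_1\cdots t_k\colon X_k\to X$. Thus $x_0=\id_X$ and $x_r=0$. By descending induction we construct a sequence
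\[
\unit=Y_{r+1}\xrightarrow{s_r}Y_r\xrightarrow{s_{r-1}}\ldots\to Y_1\xrightarrow{s_0}Y_0\xrightarrow{s_{-1}}Y_{-1}
\]
such that $\cone(s_k)\in\bI(k)\cap\bM$ for all $k$, and
\begin{equation}\label{star}
x_k\otimes(s_{k-1}s_k)=0\quad\mbox{for}\quad0\leq k\leq r.
\end{equation}
Begin with $s_r=s_{r-1}=\id_\unit$. Then \eqref{star} holds for $k=r$.

Let $1\leq k\leq r$, and suppose that $s_r,\ldots,s_{k-1}$ have been constructed, with \eqref{star} valid for this $k$. We first observe that
\begin{equation}\label{inM}
Z\otimes Y_j\in\bM\quad\mbox{for all}\quad Z\in\bM\quad\mbox{and}\quad k-1\leq j\leq r+1.
\end{equation}
Indeed, this is clear for $j=r+1$, and the cone $Z\otimes\cone(s_j)$ of $Z\otimes Y_{j+1}\to Z\otimes Y_j$ lies in $\bM$.

Equation \eqref{star} says that the composite
\[
X_k\otimes Y_{k+1}\xrightarrow{t_k\otimes s_k}X_{k-1}\otimes Y_k\xrightarrow{x_{k-1}\otimes s_{k-1}}X\otimes Y_{k-1}
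\]
is zero. Therefore $x_{k-1}\otimes s_{k-1}$ factors through a morphism $h\colon C\to X\otimes Y_{k-1}$, where $C:=\cone(t_k\otimes s_k)$. Both $t_k$ and $s_k$ are $\bI(k)$-equivalences, so $C\in\bI(k)$. Also $C\in\bM$ by \eqref{inM}. Let $h^\flat$ be the adjoint of $h$ under \eqref{adj}, and define $s_{k-2}$ by a distinguished triangle
\[
X^*\otimes C\xrightarrow{h^\flat}Y_{k-1}\xrightarrow{s_{k-2}}Y_{k-2}\to\Sigma(X^*\otimes C).
\]
The cone of $s_{k-2}$ lies in $\bI(k)\cap\bM=\bI(k-2)\cap\bM$. From $s_{k-2}h^\flat=0$ and the naturality of \eqref{adj} we get $(\id_X\otimes s_{k-2})h=0$. Hence
\[
x_{k-1}\otimes(s_{k-2}s_{k-1})=(\id_X\otimes s_{k-2})(x_{k-1}\otimes s_{k-1})=0.
\]
This is \eqref{star} for $k-1$, and the construction is complete.

For $k=0$, equation \eqref{star} reads $\id_X\otimes(s_{-1}s_0)=0$. Since $s_{-1}$ is a $\bJ$-equivalence, $\id_X\otimes s_0$ vanishes in $\bK/\bJ$. Put $Y':=Y_1$ and choose a distinguished triangle
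\[
A'\xrightarrow{\pi'}Y'\xrightarrow{s_0}Y_0\to\Sigma A'.
\]
Then $A'\in\bI$ and $Y'\sim\unit$, and $\id_X\otimes\pi'$ is a split epimorphism in $\bK/\bJ$. Finally, $X\otimes Y'\in\bM$ by \eqref{inM}.

(b) Consider the opposite category of $\bK$ with the reversed tensor product. It is an M$\Delta$C in which $X^*$ is still a left dual of $X$, the roles of $\ev$ and $\coev$ being interchanged. Part (a) for this category gives (b).
\end{proof}

\subsection{Proof of the filtration theorem}

\begin{proof}[Proof of Theorem \ref{filt}]
We start with a remark on lifting. Let $f$ be a morphism of $\bK/\bJ$, written as $gs^{-1}$ with $s$ a $\bJ$-equivalence. For $Z\in\bI$, the morphisms $\id_Z\otimes s$ and $s\otimes\id_Z$ are invertible in $\bK$, because $\bI$ and $\bJ$ annihilate each other. Hence $\id_Z\otimes f$ and $f\otimes\id_Z$ lift to morphisms of $\bK$.

Let $\iota\colon Y\to A$ and $\pi'\colon A'\to Y'$ be as in Lemma \ref{short}. In $\bK/\bJ$, choose $\pi\colon A\otimes X\to Y\otimes X$ and $\iota'\colon X\otimes Y'\to X\otimes A'$ with
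\[
\pi(\iota\otimes\id_X)=\id_{Y\otimes X}\quad\mbox{and}\quad(\id_X\otimes\pi')\iota'=\id_{X\otimes Y'}.
\]
By the remark, $\id_A\otimes\iota'$ and $\pi\otimes\id_{A'}$ lift to morphisms $v$ and $u$ of $\bK$. Set $N:=Y\otimes X\otimes Y'$, which lies in $\bM$. Let $\epsilon\in\End_\bK(N)$ be the composite
\[
N\xrightarrow{\iota\otimes\id}A\otimes X\otimes Y'\xrightarrow{v}A\otimes X\otimes A'\xrightarrow{u}Y\otimes X\otimes A'\xrightarrow{\id\otimes\pi'}N.
\]
It factors through an object of $\bI$, so $\epsilon=0$ in $\bK/\bI$. In $\bK/\bJ$, the bifunctoriality of $\otimes$ gives
\begin{align*}
\epsilon&=(\id_{Y\otimes X}\otimes\pi')(\pi\otimes\id_{A'})(\id_A\otimes\iota')(\iota\otimes\id_{X\otimes Y'})\\
&=(\pi\otimes\id_{Y'})(\id_{A\otimes X}\otimes\pi')(\id_A\otimes\iota')(\iota\otimes\id_{X\otimes Y'})\\
&=(\pi\otimes\id_{Y'})(\iota\otimes\id_{X\otimes Y'})=\id_N.
\end{align*}

Thus $\epsilon-\epsilon^2$ is locally zero, and it is nilpotent by Lemma \ref{nil}. Idempotents lift modulo nilpotent ideals, so the commutative subring $\mathbb Z[\epsilon]$ of $\End_\bK(N)$ contains an idempotent $e$ congruent to $\epsilon$ modulo $\epsilon-\epsilon^2$. Then $e=0$ in $\bK/\bI$ and $1-e=0$ in $\bK/\bJ$. Splitting $e$ gives $N\cong N_1\oplus N_2$ with $N_1\in\bI$ and $N_2\in\bJ$. Since $X\sim N$, we conclude that $X\in\tria(\bI\cup\bJ)$.
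\end{proof}

\section{A decomposition theorem for arbitrary M$\Delta$Cs}
In this section we apply Theorem \ref{filt} to the unit object and prove the three parts of Theorem A in turn.

\subsection{Statement of the theorem}
Let $\bK$ be an M$\Delta$C with pairwise coprime thick ideals $\bI_1,\ldots,\bI_n$, and put
\[
\bI:=\bI_1\cap\ldots\cap\bI_n,\qquad\bL:=(\bK/\bI)^\natural,\qquad\bL_j:=(\bK/\bI_j)^\natural.
\]
The canonical exact monoidal functors $F_j\colon\bL\to\bL_j$ are the components of $F\colon\bL\to\bigoplus_j\bL_j$. Define thick ideals of $\bL$ by
\[
\bN_j:=\ker F_j\quad\mbox{and}\quad\bB_j:=\bigcap_{i\neq j}\bN_i.
\]
The $\bB_j$ are the blocks of the introduction.

\begin{theorem}\label{CRT}
In this setting the following hold.
\begin{enumerate}
\item[(a)] The unit of $\bL$ has a filtration with factors $C_1,\ldots,C_r\in\bB_1\cup\ldots\cup\bB_n$.
\item[(b)] For any such filtration, put $U:=C_1\oplus\ldots\oplus C_r$. There is an exact functor $G\colon\bigoplus_j\bL_j\to\bL$ with $GF\cong U\otimes-$ and $FG\cong F(U)\otimes-$.
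\item[(c)] Every composite of $r$ morphisms killed by $F$ is zero.
\end{enumerate}
\end{theorem}

Tensoring the filtration in (a) with an object $Z$ gives a filtration of $Z$ that is natural in $Z$. The direct sum of its factors is $GF(Z)$.

\subsection{Proof of the decomposition theorem}

\begin{lemma}\label{blocks}
The ideal $\bN_j$ is generated as a thick subcategory by the image of $\bI_j$. Moreover, $\bB_j$ and $\bN_j$ are coprime, and $\bB_j\cap\bN_j=\bN_1\cap\ldots\cap\bN_n=0$.
\end{lemma}

\begin{proof}
For $Z\in\bL$, the object $Z\oplus\Sigma Z$ is isomorphic to the image of some $Z_0\in\bK$, by Section \ref{quot}. We have $Z\in\bN_j$ if and only if $Z_0\in\bI_j$. This proves the first and the last assertion, and shows that the $\bN_j$ are pairwise coprime.

The rest is the usual argument, as in \cite[Lemma 3.2.3]{NVY}. If thick ideals $\bJ$ and $\bJ'$ are both coprime to $\bN_j$, then
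\[
\unit=\unit\otimes\unit\in\thick\big((\bJ\cup\bN_j)\otimes(\bJ'\cup\bN_j)\big)\subseteq\langle\bJ\cap\bJ',\bN_j\rangle.
\]
By induction, $\bB_j$ is coprime to $\bN_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CRT}]
(a) The unit is dualizable, so Lemma \ref{blocks} and Theorem \ref{filt} give $\unit\in\tria(\bB_j\cup\bN_j)$ for each $j$. Hence $\unit=\unit^{\otimes n}$ lies in the triangulated subcategory generated by the objects $Z_1\otimes\ldots\otimes Z_n$ with $Z_j\in\bB_j\cup\bN_j$. If $Z_j\in\bB_j$ for some $j$, this product lies in $\bB_j$. Otherwise it lies in $\bN_1\cap\ldots\cap\bN_n=0$.

(b) Group the factors so that $U=U_1\oplus\ldots\oplus U_n$ with $U_j\in\bB_j$. The exact functor $U_j\otimes-\colon\bK\to\bL$ kills $\bI_j$, because $\bB_j\cap\bN_j=0$. It therefore factors through $\bK/\bI_j$ and extends to an exact functor $G_j\colon\bL_j\to\bL$. We have
\[
G_jF_j\cong U_j\otimes-,\qquad F_jG_j\cong F_j(U_j)\otimes-,\qquad F_iG_j\cong0\quad\mbox{for }i\neq j.
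\]
Indeed, these isomorphisms are clear after precomposition with the canonical functors from $\bK$. They then follow from the universal properties of localization and idempotent completion. Now take $G(Z_1,\ldots,Z_n):=\bigoplus_jG_j(Z_j)$.

(c) By the same argument, the functor $-\otimes C$ factors through $F_j$ for each $C\in\bB_j$. So $F(f)=0$ implies that $f\otimes\id_{C_l}=0$ for all $l$. Apply Lemma \ref{ghost} with $W=\unit$.
\end{proof}

\subsection{Decomposition of Grothendieck rings and additive invariants}
An \emph{enhancement} of $\bK$ is a stable $\infty$-category $\mathcal K$, with a monoidal structure exact in each variable, whose homotopy category is the M$\Delta$C $\bK$. Verdier quotients and idempotent completions of stable $\infty$-categories have the expected universal properties and are compatible with passing to homotopy categories \cite{BGT}. An enhancement thus gives stable $\infty$-categories $\mathcal L$ and $\mathcal L_j$ with homotopy categories $\bL$ and $\bL_j$.

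By an \emph{additive invariant} we mean a functor $E$ from essentially small, idempotent complete stable $\infty$-categories to spectra with two properties. It preserves finite products, and $E(\Phi)\simeq E(\Phi')+E(\Phi'')$ for every cofiber sequence $\Phi'\to\Phi\to\Phi''$ of exact functors. Connective and nonconnective $K$-theory, $THH$ and $TC$ are examples \cite{BGT}.

\begin{theorem}\label{Kth}
The functor $F$ induces a ring isomorphism $K_0(\bL)\cong\bigoplus_jK_0(\bL_j)$. If $\bK$ has an enhancement, then $F$ induces an equivalence $E(\mathcal L)\simeq\bigoplus_jE(\mathcal L_j)$ for every additive invariant $E$.
\end{theorem}

\begin{proof}
In $K_0(\bL)$ we have $[U]=\sum_l[C_l]=[\unit]$. By Theorem \ref{CRT}(b), the map $K_0(G)$ is therefore inverse to the ring homomorphism $K_0(F)$.

In the enhanced case, the universal properties give biexact unital products on $\mathcal L$ and $\mathcal L_j$. The construction of $G$, and of the isomorphisms in Theorem \ref{CRT}(b), used only these universal properties, so it applies to $\mathcal L$ and $\mathcal L_j$. Lift each morphism in the filtration of $\unit$ to $\mathcal L$. Tensoring with the lifts gives a finite filtration of the identity functor of $\mathcal L$ with cofibers $C_l\otimes-$. Hence
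\[
E(G)E(F)\simeq\sum_lE(C_l\otimes-)\simeq\id.
\]
Applying $F$ to the filtration shows in the same way that $E(F)E(G)\simeq\id$.
\end{proof}

\subsection{A characterization of the split case}
We now determine when the filtration can be dispensed with.

\begin{theorem}\label{split}
The following are equivalent:
\begin{enumerate}
\item[(a)] $F$ is an equivalence of M$\Delta$Cs.
\item[(b)] The map $\End_\bL(\unit)\to\bigoplus_j\End_{\bL_j}(\unit)$ is surjective.
\item[(c)] $\Hom_\bL(\bB_i,\bB_j)=0$ for all $i\neq j$.
\item[(d)] $\unit\cong U_1\oplus\ldots\oplus U_n$ in $\bL$ for some $U_j\in\bB_j$.
\end{enumerate}
These conditions hold if all but at most one of the $\bI_j$ are generated, as thick subcategories, by dualizable objects.
\end{theorem}

\begin{proof}
Clearly (a) implies (b) and (c).

(b) $\Rightarrow$ (d): The kernel of the map in (b) is nilpotent by Theorem \ref{CRT}(c). So the $n$ coordinate idempotents lift to orthogonal idempotents $e_j\in\End_\bL(\unit)$ with sum $1$. The image of $e_j$ lies in $\bB_j$.

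(c) $\Rightarrow$ (d): Under (c), the objects $Z_1\oplus\ldots\oplus Z_n$ with $Z_j\in\bB_j$ form a triangulated subcategory. It contains $\unit$ by Theorem \ref{CRT}(a).

(d) $\Rightarrow$ (a): Apply Theorem \ref{CRT}(b) to the split filtration, for which $U\cong\unit$.

For the last claim, let $i\neq j$. One of the two ideals, say $\bI_j$, is generated by dualizable objects. By Lemma \ref{blocks} so is $\bN_j$, and Lemma \ref{orth} gives $\Hom(\bN_j,\bB_j)=0=\Hom(\bB_j,\bN_j)$. Since $\bB_i\subseteq\bN_j$, condition (c) follows.
\end{proof}

\begin{corollary}\label{big}
Let $\bT$ be a compactly generated triangulated category with a biexact monoidal structure that preserves coproducts. Suppose that its compact objects, which need not be dualizable, form the monoidal subcategory $\bK$. Then the canonical functor
\[
\bT/\Loc(\bI)\to\bT/\Loc(\bI_1)\oplus\ldots\oplus\bT/\Loc(\bI_n)
\]
is an equivalence if and only if the conditions of Theorem \ref{split} hold.
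\end{corollary}

\begin{proof}
By Neeman's localization theorem \cite[Theorem 2.1]{Neeman}, the two sides are compactly generated, with compact parts $\bL$ and $\bigoplus_j\bL_j$. The functor is exact, preserves coproducts, and restricts to $F$ on compact objects. Such a functor is an equivalence exactly when its restriction to compact objects is.
\end{proof}

When the compact objects are rigid, Theorem \ref{split} and Corollary \ref{big} give \cite[Theorem A(a)]{NVY}. Part (b) of that theorem follows by taking graded endomorphism rings of the units.

\section{Carlson's theorem and its limits}
In this section we prove Theorems C and D.

\subsection{Auxiliary lemmas}
Following the notation of \cite{DM}, we call a subset of $\Spc\bK$ \emph{$\nu$-open} if it is a union of supports of objects.

\begin{lemma}\label{qc}
If $V(X)$ is quasicompact and $V(X)=Z_1\sqcup Z_2$ with $Z_1$ and $Z_2$ closed, then $Z_1$ and $Z_2$ are $\nu$-open.
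\end{lemma}

\begin{proof}
The set $Z_1$ is an intersection of supports, and it misses the quasicompact set $Z_2$. So a finite subintersection $V(A_1)\cap\ldots\cap V(A_m)$ misses $Z_2$. Then $Z_1=V(X)\cap V(A_1)\cap\ldots\cap V(A_m)$, which is $\nu$-open by \eqref{cap}. The same argument applies to $Z_2$.
\end{proof}

\begin{lemma}\label{rad}
Let $X$ be dualizable and let $\bN$ be a thick ideal. If every prime containing $\bN$ contains $X$, then $X\in\bN$.
\end{lemma}

\begin{proof}
Suppose that $X\notin\bN$. Since $X$ is a summand of $(X\otimes X^*)^{\otimes m}\otimes X$ for all $m$, no tensor power of $X\otimes X^*$ lies in $\bN$. By (P1), some prime contains $\bN$ but not $X\otimes X^*$. This prime does not contain $X$.
\end{proof}

\subsection{A filtered Carlson's theorem}

\begin{theorem}\label{carlson}
Let $X$ be a dualizable object of an idempotent complete M$\Delta$C, $\bK$, and let $V(X)=Z_1\sqcup Z_2$ with $Z_1$ and $Z_2$ both $\nu$-open.
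\begin{enumerate}
\item[(a)] If $\bK$ is braided or has zero prime radical, then $X$ has a filtration in which every factor has support contained in $Z_1$ or in $Z_2$.
\item[(b)] If all objects of $\bK$ are dualizable, then $X\cong X_1\oplus X_2$ with $V(X_i)=Z_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the thick ideals
\[
\bI:=\{A:V(A)\subseteq Z_1\}\quad\mbox{and}\quad\bJ:=\{B:V(B)\subseteq Z_2\}.
\]
Their intersection is the prime radical. As the $Z_i$ are $\nu$-open, no prime in $Z_1$ contains $\bI$ and no prime in $Z_2$ contains $\bJ$. So $X\in\langle\bI,\bJ\rangle$ by Lemma \ref{rad}.

(a) If the prime radical is zero, apply Theorem \ref{filt} to $\bI$ and $\bJ$. Suppose instead that $\bK$ is braided. Since $X$ is built from finitely many objects of $\bI$ and $\bJ$, we have $X\in\langle A,B\rangle$ for some $A\in\bI$ and $B\in\bJ$. The object $A\otimes B$ lies in the prime radical, so $A^{\otimes m}\otimes B^{\otimes m}\cong0$ for some $m\geq1$ by (P1). Thus $\langle A^{\otimes m}\rangle$ and $\langle B^{\otimes m}\rangle$ annihilate each other. Because of the braiding, a prime containing both ideals contains $A$ and $B$, and hence $X$. By Lemma \ref{rad}, Theorem \ref{filt} applies to this pair of ideals.

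(b) By (P2) and part (a), $X\in\tria(\bI\cup\bJ)$. By Lemma \ref{orth} there are no nonzero morphisms between $\bI$ and $\bJ$, so $X\cong X_1\oplus X_2$ with $X_1\in\bI$ and $X_2\in\bJ$. Finally, $V(X_1)\cup V(X_2)=V(X)$ forces $V(X_i)=Z_i$.
\end{proof}

Together with Lemma \ref{qc}, this proves Theorem C and gives the following.

\begin{corollary}\label{conn}
Let $\bK$ be an idempotent complete M$\Delta$C in which all objects are dualizable. If $\Spc\bK$ is quasicompact, then every indecomposable object has connected support.
\end{corollary}

A small M$\Delta$C is idempotent complete and rigid. Its spectrum is quasicompact if it is Noetherian, and also if the category has a single thick generator \cite[Lemma A.3.2]{NVY}. So Corollary \ref{conn} contains \cite[Theorem C]{NVY}.

\subsection{A counterexample in the absence of quasicompactness}
Let $M=(\mathbb R/\mathbb Z)^2$ be the flat torus and let $R$ be the ring of continuous real functions on $M$. The Dehn twist
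\[
\tau(z,w):=(z+w,w)
\]
defines an automorphism $\sigma(f):=f\circ\tau$ of $R$. We also write $\sigma$ for the monoidal autoequivalence of $D(R)$ given by extension of scalars along it.

Let $\widehat\bK:=\prod_{a\in\mathbb Z}D(R)$, and write its objects as $\bigoplus_aP_ag^a$. Equip it with the coproduct preserving tensor product
\[
(Pg^a)\otimes(Qg^b):=(P\otimes^{\mathbb L}_R\sigma^aQ)\,g^{a+b}.
\]
The objects $Rg^a$ are compact generators. The compact part $\bK$ consists of the finite sums $\bigoplus_aP_ag^a$ with all $P_a$ perfect; it is the crossed product $D^{\mathrm{perf}}(R)\rtimes\mathbb Z$ of \cite[Section 5]{HV}. Perfect complexes are rigid and the objects $Rg^a$ are invertible. Hence $\bK$ is rigid, and it is a small M$\Delta$C. We identify a perfect complex $P$ with $Pg^0$.

\begin{theorem}\label{counter}
The unit of $\bK$ is indecomposable, and $\bK$ has no pair of coprime proper thick ideals whose intersection lies in the prime radical. Nevertheless, $\Spc\bK$ is disconnected.
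\end{theorem}

\begin{proof}
Since $M$ is connected, $\End(\unit)=R$ has no idempotents other than $0$ and $1$. A pair of ideals as in the statement would have zero intersection by (P2). It would then decompose $\unit$ nontrivially by Theorem \ref{split}. It remains to disconnect the spectrum.

The maximal ideals of $R$ correspond to the points of $M$. For a perfect complex $P$, let $\supp P\subseteq M$ be the set of points at which its derived fiber is nonzero. Then $P\cong0$ if and only if $\supp P$ is empty, and
\[
\supp(P\otimes\sigma^aQ)=\supp P\cap\tau^{-a}(\supp Q).
\]
For a nonempty closed set $S\subseteq M$, let $d_S\in R$ be the distance to $S$ and put $P(S):=\cone(d_S\colon R\to R)$. Then $\supp P(S)=S$.

Every thick ideal containing $P$ contains $\sigma^aP\cong Rg^a\otimes P\otimes Rg^{-a}$. Also, for perfect $P$, $Q$ and $C$, we have $P\otimes Cg^a\otimes Q\cong(P\otimes\sigma^aQ)\otimes Cg^a$. It follows that for every prime $\bP$,
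\begin{equation}\label{twist}
P,Q\notin\bP\quad\Longrightarrow\quad P\otimes\sigma^aQ\notin\bP\ \mbox{ for some }a\in\mathbb Z.
\end{equation}

For $0<\delta<1/2$, let $W_\delta:=\{(z,w):|w|\leq\delta\}$, where $|w|$ is the distance from $w$ to $0$. These sets are $\tau$-invariant. Choose closed arcs $\gamma_1,\gamma_2,\gamma_3\subset\mathbb R/\mathbb Z$ of length $3/5$ with empty common intersection, and let $H_i:=\gamma_i\times\mathbb R/\mathbb Z$. Define closed subsets of $\Spc\bK$ by
\[
Z_1:=\bigcap_{0<\delta<1/2}V(P(W_\delta))\quad\mbox{and}\quad Z_2:=\bigcap_{i=1}^3V(P(H_i)).
\]

\emph{The sets $Z_1$ and $Z_2$ cover $\Spc\bK$.} Fix $\delta$ and $i$. For $w\neq0$, every coset of $\mathbb Zw$ meets every open arc of length greater than $1/2$. Thus the interiors of $W_\delta$ and of the sets $\tau^{-a}(H_i)$, $a\in\mathbb Z$, cover $M$. By compactness there are $a_1,\ldots,a_m$ such that
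\[
d_{W_\delta}\cdot\sigma^{a_1}(d_{H_i})\cdots\sigma^{a_m}(d_{H_i})=0.
\]
By the octahedral axiom, $\unit\oplus\Sigma\unit=\cone(0)$ lies in $\langle P(W_\delta),P(H_i)\rangle$. So no prime contains both $P(W_\delta)$ and $P(H_i)$, which proves the claim.

\emph{The sets $Z_1$ and $Z_2$ are disjoint.} Let $\bP\in Z_2$. By \eqref{twist} there are $a,b\in\mathbb Z$ such that
\[
Q:=P(H_1)\otimes\sigma^aP(H_2)\otimes\sigma^bP(H_3)\notin\bP.
\]
The twist $\tau$ fixes the circle $w=0$ pointwise. Hence the compact set $\supp Q=H_1\cap\tau^{-a}(H_2)\cap\tau^{-b}(H_3)$ misses this circle, and so it misses $W_\delta$ for some $\delta$. As $W_\delta$ is $\tau$-invariant, $Q\otimes\sigma^cP(W_\delta)\cong0$ for all $c\in\mathbb Z$. By \eqref{twist}, $P(W_\delta)\in\bP$, so $\bP\notin Z_1$.

\emph{Both sets are proper.} Let $O\subseteq M$ be nonempty with $\tau(O)=O$. The objects $\bigoplus_aP_ag^a$ of $\bK$ for which every $\supp P_a$ misses $O$ form a proper thick ideal. By (P1) it lies in a prime $\bP_O$. If $O$ is the circle $w=1/2$, then $P(W_\delta)\in\bP_O$, so $\bP_O\notin Z_1$. If $O$ consists of a fixed point $(z,0)$ with $z\notin\gamma_1$, then $P(H_1)\in\bP_O$, so $\bP_O\notin Z_2$.
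\end{proof}

\section{Examples}
We close with two examples from quiver representations, which show that Theorems A and B cannot be strengthened in the obvious ways. Fix a field $\Bbbk$.

\subsection{Filtrations of arbitrary length}
Let $\bK$ be the bounded derived category of finite dimensional representations of the quiver $1\to2\to\ldots\to r$, where $r\geq2$, with the vertexwise tensor product \cite{LS}. Its unit is the indecomposable representation with $\Bbbk$ at each vertex and identity maps. Let $\bI$ and $\bJ$ consist of the complexes that are acyclic at all even vertices and at all odd vertices, respectively. Then $\bI\cap\bJ=0$. The two ideals are coprime, since each simple representation lies in one of them. As $\unit$ is indecomposable, $F$ is not an equivalence.

In fact, every filtration $0=E_0\to\ldots\to E_l=\unit$ with factors in $\bI\cup\bJ$ has $l\geq r$. To see this, note that the image of $H^0(E_k)\to\unit$ is the subrepresentation supported on the last $d_k$ vertices, for some $d_k$. Each morphism $E_{k-1}\to E_k$ is a quasi-isomorphism at all vertices of one parity, so $d_k\leq d_{k-1}+1$. Since $d_0=0$ and $d_l=r$, the claim follows. Thus there is no uniform bound on the length in Theorem A(a), even for two ideals in a symmetric category.

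\subsection{Objects that are not dualizable}
Let $\Lambda=\Bbbk[t]/(t^2)$. Let $\mathcal E$ be the exact category of pairs $(P_1,P_2)$ of finitely generated free $\Lambda$-modules equipped with maps $a\colon P_1\to P_2$ and $b\colon P_2\to P_1$. Exactness and the tensor product over $\Lambda$ are defined vertexwise. Then $\bK:=D^b(\mathcal E)$ is a symmetric M$\Delta$C, and it is idempotent complete because $\mathcal E$ is \cite[Theorem 2.8]{BS}.

Let $\bI$ and $\bJ$ consist of the complexes that are contractible at the vertex $2$ and at the vertex $1$, respectively. These ideals are prime because $\Lambda$ is local, and $\bI\cap\bJ=0$.

Let $X$ and $X'$ be the objects with $P_1=P_2=\Lambda$ and with $(a,b)$ equal to $(1,t)$ and $(t,1)$, respectively. There are morphisms $(1,t)\colon X\to X'$ and $(t,1)\colon X'\to X$. The first is a $\bJ$-equivalence and the second is an $\bI$-equivalence. Their composite $t\cdot\id_X$ has square zero and is invertible in $\bK/\langle\bI,\bJ\rangle$. Therefore $X\in\langle\bI,\bJ\rangle$.

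On the other hand, the formula
\[
\chi(P):=\sum_i(-1)^i\operatorname{tr}(ba\,|\,P_1^i)=\sum_i(-1)^i\operatorname{tr}(ab\,|\,P_2^i)
\]
defines a homomorphism $\chi\colon K_0(\bK)=K_0(\mathcal E)\to\Lambda$. It vanishes on $\bI$ and on $\bJ$, since alternating traces are homotopy invariant. But $\chi(X)=t\neq0$, so $X\notin\tria(\bI\cup\bJ)$. Thus dualizability cannot be omitted from Theorem B.

The same object serves for Theorem C(a). Its support is the disjoint union of the $\nu$-open sets
\[
Z_1=\bigcup_{A\in\bI}V(X\otimes A)\quad\mbox{and}\quad Z_2=\bigcup_{B\in\bJ}V(X\otimes B).
\]
The prime $\bI$ does not belong to $Z_1$, so every object supported in $Z_1$ lies in $\bI$. Likewise, every object supported in $Z_2$ lies in $\bJ$. Hence $X$ has no filtration by such objects.

\end{document}
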